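\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Typ}{Typ}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{remark}
\newtheorem{Not}[Thm]{Notation}

\begin{document}

\title[Unperforation in type semigroups]{Unperforation in type semigroups of local homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the type semigroup of any local homeomorphism of a zero-dimensional space is unperforated and separative, which answers a question of Ara about the monoids attached to the lamplighter group algebra. It also determines the groups all of whose actions have unperforated type semigroups, and the torsion-free groups whose lamplighter algebras have unperforated monoids of projective modules.
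\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Tarski's type semigroup of a group action consists of sets up to cutting into finitely many pieces and moving the pieces. For an action on a zero-dimensional space one requires the pieces to be compact and open. The resulting monoid is used to compare projections in crossed products and projective modules over their algebraic versions (\cite{AE,Ke,RS}).

We order a commutative monoid by writing $a \le b$ when $a+c=b$ for some $c$. The monoid is \emph{unperforated} if $na \le nb$ with $n \ge 1$ implies $a \le b$. It is \emph{separative} if $2a=a+b=2b$ implies $a=b$, and \emph{strongly separative} if $2a=a+b$ already does. To place our results, we list what is known about these properties.

\medskip
\begin{itemize}
\item If arbitrary subsets are allowed as pieces, the type semigroup is always unperforated. This is a form of K\"onig's cancellation law \cite{TW}. Its proof chooses a matching separately on each orbit.
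\medskip
\item Cancellation can fail when the pieces are restricted \cite{La,Tr}. Ara and Exel \cite{AE} showed that compact open type semigroups of free group actions can be badly perforated. Boldrini and Prasad \cite{BP} have recently constructed minimal actions without comparison.
\medskip
\item Ara, Moreno and Pardo \cite{AMP} proved that graph monoids, which correspond to one-sided Markov shifts, are unperforated and separative. The same holds for all \emph{tame} refinement monoids, that is, direct limits of finitely generated ones \cite{AG}.
\medskip
\item For a single homeomorphism, the type semigroup is strongly separative by a theorem of Wehrung \cite{We}. Its group completion is the preordered group of coinvariants studied by Boyle and Handelman \cite{BH}.
\end{itemize}
\medskip

These results leave open the case of the full two-sided shift on two symbols. Its type semigroup $M$ is the monoid of finitely generated projective modules over the group algebra of the lamplighter group, and it is the direct limit of explicit finitely presented monoids $M_n$. In the survey \cite{Ar}, Ara asks whether the monoids $M_n$ are unperforated. He also notes that their fine structure is not understood and that their strong separativity has only an indirect proof. The following are the difficulties, with an indication of how we deal with them.

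\medskip
\begin{itemize}
\item The monoid $M$ is not tame, so the theory of finitely generated refinement monoids does not apply. Periodic points are dense in the shift, so Rokhlin towers are not available either. We make no assumption on the dynamics.
\medskip
\item The monoid $M$ is not cancellative. An inequality in its group completion is witnessed by a flow along the orbits, but a flow may carry mass over unbounded distances, and an equidecomposition may not. We replace the flow by two finite chains of flows which encode a bound on the distance. The inequalities satisfied by these chains all survive division by $n$ followed by rounding up.
\medskip
\item The rounding uses the direction which the map gives to each orbit. To see that this cannot be avoided, we use an index for homomorphisms of bounded propagation along paths in a Cayley graph.
\end{itemize}
\medskip

We prove that the type semigroup of every partially defined local homeomorphism of a zero-dimensional space is unperforated and separative (Theorems \ref{T:main} and \ref{T:sep}). This answers Ara's question affirmatively (Corollary \ref{C:lamp}). We then show that all actions of a group have unperforated type semigroups exactly when its finitely generated subgroups are finite or cyclic (Theorem \ref{T:groups}), and we prove a counterpart for lamplighter algebras (Theorem \ref{T:wreath}). Finally, we describe equality and order in $M_n$ directly from the presentation (Theorem \ref{T:marked}).

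\section{Type semigroups of actions and of local homeomorphisms}\label{S:def}

Throughout, a \emph{space} is a locally compact Hausdorff space with a basis of compact open sets, and $\N$ contains $0$.

\begin{Not}
For a space $X$, let $C(X)$ be the group of compactly supported locally constant functions $X \to \Z$, ordered pointwise, and let $C^+(X)$ be its positive cone. If $D \subset X$ is open, we regard $C(D)$ as a subgroup of $C(X)$. The indicator function of $U$ is $1_U$.
\end{Not}

\begin{Def}[Type semigroup of an action]\label{D:action}
Suppose a group $\Gamma$ acts on $X$, and put $(\gamma f)(z)=f(\gamma^{-1}z)$. The monoid $\Typ(X,\Gamma)$ is the quotient of $C^+(X)$ by the congruence generated by $f \sim \gamma f$. We write $[f]$ for the class of $f$.
\end{Def}

Any two finite decompositions of an element of $C^+(X)$ have a common refinement. It follows that $[x] \le [y]$ if and only if there are $f_\gamma \in C^+(X)$, almost all zero, with
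\begin{equation}
x = \sum_{\gamma} f_\gamma \qquad \text{and} \qquad \sum_{\gamma} \gamma f_\gamma \le y. \tag{$\ast$}
\end{equation}

Now let $D \subset X$ be open and let $\sigma \colon D \to X$ be a local homeomorphism. Its \emph{transfer} is the positive homomorphism
\[
L \colon C(D) \longrightarrow C(X), \qquad (Lf)(z) = \sum_{\sigma w = z} f(w).
\]
It is well defined because $C(D)$ is generated by the functions $1_U$, with $U$ compact open and $\sigma$ injective on $U$, and for these $L1_U = 1_{\sigma U}$.

\begin{Def}[Type semigroup of a local homeomorphism]
The monoid $\Typ(\sigma)$ is the quotient of $C^+(X)$ by the congruence generated by $f \sim Lf$ for $f \in C^+(D)$.
\end{Def}

This is the type semigroup of the Deaconu--Renault groupoid of $\sigma$, although we will not need that description.

\begin{Ex}
If $\sigma$ is a homeomorphism of $X$, then $\Typ(\sigma) = \Typ(X,\Z)$.
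\end{Ex}

\begin{Def}[Moves]
Given $f \in C^+(X)$ and $d \in C^+(D)$ with $d \le f$, we say that $f - d + Ld$ is obtained from $f$ by a \emph{move} with \emph{moved part} $d$. We allow $d=0$. A \emph{descendant} of $f$ is the result of finitely many moves.
\end{Def}

The next lemma is modeled on the confluence lemma for graph monoids \cite{AMP} and on the corresponding property of chip-firing games \cite{BLS}.

\begin{Lem}\label{L:conf}
We have $[f]=[g]$ in $\Typ(\sigma)$ if and only if $f$ and $g$ have a common descendant. It can be reached from both in the same number $N \ge 1$ of moves.
\end{Lem}

\begin{proof}
Consider two moves from $f$ with moved parts $d$ and $d'$, and let $m=\max(d,d')$. Since $0 \le m-d \le f-d$, there is a move from $f-d+Ld$ to $f-m+Lm$. The same holds for $d'$. Repeating this shows that any two descendants of $f$ have a common descendant, so having a common descendant is an equivalence relation.

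A move remains legal after an element of $C^+(X)$ is added to both sides, so this relation is a congruence. It contains the pairs $(f,Lf)$, and moves preserve classes. Hence it is the defining congruence. Trivial moves can be added to make the two lengths agree.
\end{proof}

\begin{Ex}\label{E:canopy}
Let $X = (\N \cup \{\infty\}) \times \{0,1\}^{\N}$, where the first factor is the one-point compactification, and let $\sigma(h, w_0w_1\dots) = (h+1, w_1w_2\dots)$. Let $x$ and $y$ be the indicator functions of $\{h=0\}$ and $\{h \ge 1\}$. Then $L(x+y)=2y$, so $[x]+[y]=2[y]$.

Nevertheless $[x] \not\le [y]$. Give the level $h<\infty$ the uniform Bernoulli measure scaled by $2^{-h}$. This measure has full support, $L$ preserves integrals, and $x$ and $y$ both have integral $1$. So $[x] \le [y]$ would force $[x]=[y]$. But every descendant of $x$ vanishes on $\{h=\infty\}$, and no descendant of $y$ does.
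\end{Ex}

Thus the order of $\Typ(\sigma)$ cannot be read off from its group completion.

\section{Summary of the lamplighter monoids}\label{S:lamp}

The monoids in this section arise from a separated graph in \cite{AE}, and they are discussed in section 5 of \cite{Ar}. We only need their presentations and two quoted facts.

For a unital ring $A$, let $\V(A)$ be the monoid of isomorphism classes of finitely generated projective right $A$-modules. Its order is the relation of being isomorphic to a direct summand. Suppose $K$ is a field and $\Gamma$ acts on a compact space $X$. Write $C(X,K) \rtimes \Gamma$ for the skew group ring over the locally constant $K$-valued functions. If $A$ is this ring, the assignment $[1_U] \mapsto [1_U A]$ defines a homomorphism $\Typ(X,\Gamma) \to \V(A)$.

If the characteristic of $K$ is not $2$, the Fourier transform on the base of the restricted wreath product gives an isomorphism
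\[
K[\Z/2 \wr \Gamma] \cong C(\{0,1\}^{\Gamma},K) \rtimes \Gamma.
\]

\begin{Def}\label{D:Mn}
For $n \ge 1$, the commutative monoid $M_n$ has the binary words of length $n$ as generators and has the relations
\[
0u + 1u = u0 + u1,
\]
one for each word $u$ of length $n-1$. Let $M$ be the direct limit along the homomorphisms $M_n \to M_{n+1}$ given by $w \mapsto w0+w1$.
\end{Def}

Sending a word to its cylinder set identifies $M$ with $\Typ(\{0,1\}^{\Z},\Z)$. Indeed, both monoids are presented by all nonempty words subject to $w = w0+w1 = 0w+1w$.

\begin{Thm}[\cite{AE}, see {\cite[section 5]{Ar}}]\label{T:AE}
The homomorphisms $M_n \to M$ are injective and reflect the order. If the characteristic of $K$ is not $2$, then $M \cong \V(K[\Z/2 \wr \Z])$.
\end{Thm}

\section{Unperforation for local homeomorphisms}\label{S:main}

We keep the local homeomorphism $\sigma \colon D \to X$ and its transfer $L$. The first step is to turn Lemma \ref{L:conf} into a system of inequalities. The unknowns will be the accumulated totals of the moved parts.

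\begin{Def}[Records]\label{D:record}
Let $x,y \in C^+(X)$. A \emph{record} for $(x,y)$ consists of a number $N \ge 1$ and functions $a_0,\dots,a_N,b_0,\dots,b_N \in C(D)$ such that
\begin{enumerate}
\item $0 = a_0 \le a_1 \le \dots \le a_N$ and $b_0 \le b_1 \le \dots \le b_N = a_N$,
\item $a_{k+1} \le y + La_k$ and $b_{k+1} \le y + Lb_k$ for $0 \le k < N$,
\item $b_0 \le y - x + Lb_0$.
\end{enumerate}
The record is \emph{exact} if equality holds in (3). The functions $b_k$ may take negative values.
\end{Def}

\begin{Prop}\label{P:record}
We have $[x] \le [y]$ if and only if there is a record for $(x,y)$. We have $[x]=[y]$ if and only if there is an exact record.
\end{Prop}

\begin{proof}
For $u \in C(D)$, write $y\langle u\rangle = y + Lu - u$. Suppose $u \le u'$. The inequality $u' \le y+Lu$ is the same as $0 \le u'-u \le y\langle u\rangle$. So it says precisely that $y\langle u\rangle$ is nonnegative and admits the move with moved part $u'-u$. The result of that move is $y\langle u'\rangle$.

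Given a record, it follows that $y = y\langle a_0\rangle$ and $y\langle b_0\rangle$ have the common descendant $y\langle a_N\rangle = y\langle b_N\rangle$. Condition (3) says $x \le y\langle b_0\rangle$. Hence $[x] \le [y]$, with equality if the record is exact.

Conversely, suppose $[x+c]=[y]$ with $c \in C^+(X)$. By Lemma \ref{L:conf}, a common descendant is reached from $y$ with moved parts $d_1,\dots,d_N$ and from $x+c$ with moved parts $d'_1,\dots,d'_N$. Put
\[
a_k = d_1 + \dots + d_k, \qquad b_k = a_N - (d'_{k+1} + \dots + d'_N).
\]
Condition (1) is clear. After $k$ moves, $y$ has become $y\langle a_k\rangle$. Counting back from the common descendant shows that after $k$ moves $x+c$ has become $y\langle b_k\rangle$. Condition (2) holds because the moves are legal, and (3) holds because $y\langle b_0\rangle = x+c$. The record is exact when $c=0$.
\end{proof}

\begin{Thm}\label{T:main}
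For any space $X$, any open subset $D$ and any local homeomorphism $\sigma \colon D \to X$, the monoid $\Typ(\sigma)$ is unperforated. If $\sigma$ is injective, then in addition $n[x]=n[y]$ with $n \ge 1$ implies $[x]=[y]$.
\end{Thm}

\begin{proof}
Fix $n \ge 1$. For $u \in C(D)$, let $\bar u = \lceil u/n \rceil$, with the ceiling taken pointwise. This function is locally constant and is supported in $\supp u$, so it belongs to $C(D)$. The operation is monotone and fixes $0$. For $u,v \in C(D)$ and $c \in C(X)$ we have
\begin{equation}
u \le nc + Lv \quad \Longrightarrow \quad \bar u \le c + L\bar v. \tag{$\dagger$}
\end{equation}
Indeed, $v \le n\bar v$ and $L$ is positive, so $c+L\bar v$ is an integer-valued function which dominates $u/n$.

Suppose $n[x] \le n[y]$. By Proposition \ref{P:record} there is a record $(a_k,b_k)$ for $(nx,ny)$. The functions $\bar a_k$ and $\bar b_k$ satisfy (1) by monotonicity. They satisfy (2) and (3) for the pair $(x,y)$ by ($\dagger$), applied with $c=y$ and with $c=y-x$. So they form a record for $(x,y)$, and $[x] \le [y]$.

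If $\sigma$ is injective, the sum defining $(Lv)(z)$ has at most one term. Then equality on the left of ($\dagger$) gives equality on the right, so an exact record for $(nx,ny)$ gives an exact record for $(x,y)$.
\end{proof}

\begin{Cor}\label{C:lamp}
The monoids $M$ and $M_n$, for all $n \ge 1$, are unperforated.

Let $P$ and $Q$ be finitely generated projective modules over $K[\Z/2 \wr \Z]$, where $K$ has characteristic different from $2$, and let $m \ge 1$. If $P^m$ is isomorphic to a direct summand of $Q^m$, then $P$ is isomorphic to a direct summand of $Q$. If $P^m \cong Q^m$, then $P \cong Q$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{T:main} to the shift on $\{0,1\}^{\Z}$ and use Theorem \ref{T:AE}.
\end{proof}

\begin{Rem}
The proof of unperforation uses only that $L$ is additive and positive. For example, let $X$ be the discrete set of vertices of a row-finite graph, let $D$ be the set of vertices which emit an edge, and let $L$ send a vertex to the sum of the ranges of its edges. We then recover the unperforation of graph monoids proved in \cite{AMP}.
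\end{Rem}

\section{Bounded control and perforation for other groups}\label{S:groups}

We now show that Theorem \ref{T:main} extends to no infinite finitely generated group other than $\Z$. There are two obstructions. The first is that a path cannot be oriented by a local rule, a phenomenon which also underlies Laczkovich's example \cite{La}. We detect it on the level of modules by a trace form of the index for bounded isomorphisms over a line, which goes back to Pedersen \cite{Pe}.

Let $H$ be a subgroup of $\Gamma$ with a finite generating set $S$ not containing $1$. Consider the graph with vertex set $\Gamma$ and with an edge $(g,s)$ joining $g$ to $gs$ for each $(g,s) \in \Gamma \times S$. The component of $1$ is a Cayley graph of $H$, and all distances below are measured in it. We use one of two shift spaces, with $\Gamma$ acting by left translation:
\begin{itemize}
\item[--] $X=\{0,1\}^{\Gamma \times S}$, whose points are sets of edges;
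\item[--] $X=\{0,1\}^{\Gamma}$, which we allow only when $S \cap S^{-1} = \emptyset$. Here a point is a set of vertices, and it determines the set of all edges with both ends in it.
\end{itemize}
In the second case the graph has no multiple edges. So in both cases, a finite simple path in which no two nonconsecutive vertices are adjacent is the edge set determined by a point of $X$. We identify the path with that point.

\begin{Prop}\label{P:paths}
Suppose $H$ is infinite and every orbit of $H$ in its space of ends is dense. Then there are $x,y \in C^+(X)$ with $2[x] \le 2[y]$ in $\Typ(X,\Gamma)$ such that, for every field $K$, the inequality $[x] \le [y]$ fails in $\V(C(X,K) \rtimes \Gamma)$. In particular, neither monoid is unperforated.
\end{Prop}

\begin{proof}
Let $E_s \subset X$ consist of the points whose edge set contains $(1,s)$ and has degree at most $2$ at both ends of that edge. Let $Y$ consist of the points for which the vertex $1$ has positive degree. Put $x = \sum_{s} 1_{E_s}$ and $y = 1_Y$. Counting edges at the vertex $1$ gives
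\[
\sum_{s \in S} \bigl( 1_{E_s} + s^{-1}1_{E_s} \bigr) \le 2y,
\]
so $2[x] \le 2[y]$.

Let $A = C(X,K) \rtimes \Gamma$, and suppose that $\bigoplus_s 1_{E_s}A$ is isomorphic to a direct summand of $1_YA$. The inclusion and the projection are given by a row $\alpha$ and a column $\beta$ over $A$. Each $\omega \in X$ gives a representation of $A$ on the vector space with basis $\{\delta_g\}_{g \in \Gamma}$, by the formulas $f\delta_g = f(g^{-1}\omega)\delta_g$ and $\gamma\delta_g = \delta_{g\gamma^{-1}}$. If $\omega$ is a path in $H$, finite or not, we obtain linear maps
\[
K^{(\text{edges of }\omega)} \xrightarrow{\ \alpha\ } K^{(\text{vertices of }\omega)} \xrightarrow{\ \beta\ } K^{(\text{edges of }\omega)}, \qquad \beta\alpha = 1.
\]
Only finitely many group elements and locally constant functions occur in $\alpha$ and $\beta$. So there is an integer $\rho \ge 1$, independent of $\omega$, with the following two properties. The matrix entries $\alpha_{ve}$ and $\beta_{ev}$ vanish unless both ends of the edge $e$ are within $\rho$ of the vertex $v$. They are determined by the part of $\omega$ within $\rho$ of $v$, through a rule which commutes with translation by $H$.

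Suppose $\omega$ is finite. It has one more vertex than it has edges, so $q = 1-\alpha\beta$ is an idempotent of rank one. Therefore $q_{vv}q_{ww} = q_{vw}q_{wv}$, and
\begin{equation}
q_{vv}q_{ww} = 0 \quad \text{whenever $v$ and $w$ are more than $2\rho$ apart}. \label{eq:rank}
\end{equation}
For a set $T$ of vertices and edges of $\omega$, let $\chi(T)$ be the number of its vertices minus the number of its edges. Since $\sum_v \beta_{ev}\alpha_{ve} = 1$ for each edge $e$, we have in $K$
\begin{equation}
\sum_{v \in T} q_{vv} = \chi(T) + \sum_{v \notin T,\ e \in T} \alpha_{ve}\beta_{ev} - \sum_{v \in T,\ e \notin T} \alpha_{ve}\beta_{ev}. \label{eq:index}
\end{equation}

Choose a bi-infinite geodesic $\ell$ in $H$, with vertices $\ell(i)$ for $i \in \Z$ and $\ell(0)=1$. Let $\ell^-$ consist of the vertices $\ell(i)$ with $i \le 0$ and the edges between them. Let $\ell^+$ consist of the remaining vertices and edges of $\ell$. Using the matrices for $\omega=\ell$, define the finite sum
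\[
\kappa = \sum_{v \in \ell^-,\ e \in \ell^+} \alpha_{ve}\beta_{ev} - \sum_{v \in \ell^+,\ e \in \ell^-} \alpha_{ve}\beta_{ev}.
\]
Put $r = 2\rho+2$ and $R = r+\rho+1$, and let $B$ be the ball of radius $R$ about $1$. For a sign $\varepsilon$, say that a finite path has \emph{type $\varepsilon$} if it starts at $\ell(\varepsilon r)$, follows $\ell$ to $\ell(-\varepsilon R)$, and has no further vertex in $B$. Its \emph{tip} $T$ is the part of this initial segment which lies in $\ell^{\varepsilon}$.

Apply \eqref{eq:index} to the tip. Any pair $(v,e)$ which contributes on the right lies in $B$, and hence on $\ell$. Since $\ell$ is a geodesic, $v$ is then within $\rho$ of $1$. The path agrees with $\ell$ within distance $r$ of $1$, so the contributing terms are exactly those in the definition of $\kappa$. The left side of \eqref{eq:index} is therefore $\kappa$ for every path of type $+$, and $1-\kappa$ for every path of type $-$. Fix a sign $\varepsilon$ for which this value is not zero.

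It remains to construct a path with two such tips far apart. Let $U$ be the component of $H \setminus B$ which contains $\ell(-\varepsilon(R+1))$. It is infinite. We claim that there are arbitrarily long $g$ with both $g$ and $g^{-1}$ in $U$. Take $g_n \in U$ tending to infinity such that $g_n^{-1}$ converges to an end $\eta$. By hypothesis there is $h \in H$ such that $h\eta$ is an end of $U$. For large $n$, both $g_nh^{-1}$ and its inverse $hg_n^{-1}$ lie in $U$, which proves the claim.

Let $Z \subset U$ be a finite connected set containing all vertices of $U$ adjacent to $B$. Take $g$ as in the claim, so long that $B \cup Z$ and $g(B \cup Z)$ are more than $2\rho$ apart. A geodesic from $1$ to $g$ leaves $B$ through $Z$ because $g \in U$, and it enters $gB$ through $gZ$ because $1 \in gU$. So $\ell(-\varepsilon R)$ can be joined to $g\ell(-\varepsilon R)$ by a path whose interior avoids $B \cup gB$. Choose a shortest such path. Extend it at one end by the segment of $\ell$ ending at $\ell(\varepsilon r)$, and at the other end by the $g$-translate of that segment.

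The result $\omega$ is a simple path in which no two nonconsecutive vertices are adjacent. Both $\omega$ and the reverse of $g^{-1}\omega$ have type $\varepsilon$. Hence $q_{vv} \ne 0$ for some $v \in B$, and $q_{ww} \ne 0$ for some $w \in gB$. This contradicts \eqref{eq:rank}.
\end{proof}

The second obstruction comes from torsion. A \emph{subshift} is a closed invariant subset of $\mathcal{A}^{\Gamma}$ for a finite set $\mathcal{A}$.

\begin{Prop}\label{P:torsion}
If $\Gamma$ contains $\Z \times F$, where $F$ is finite of order $p \ge 2$, then $\Gamma$ has a subshift whose type semigroup is not unperforated.
\end{Prop}

\begin{proof}
For $n \ge 2$, let $\omega_n \in \{0,\mathsf{a},\mathsf{b},\mathsf{c}\}^{\Gamma}$ take the value $\mathsf{c}$ on $[1,n] \times F$, the value $\mathsf{a}$ at $(0,1)$, the value $\mathsf{b}$ at $(n+1,1)$, and the value $0$ elsewhere. Let $X$ be the closure of the union of the orbits of the $\omega_n$. Let $x$ indicate that the symbol at the identity is $\mathsf{c}$ or $\mathsf{b}$, and let $y$ indicate that it is $\mathsf{c}$ or $\mathsf{a}$.

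A solution of ($\ast$) is a local transport rule: in the configuration $\omega$, it sends $f_{h^{-1}g}(g^{-1}\omega)$ units from the position $g$ to the position $h$. Start with $p$ units at each $\mathsf{c}$ and at $\mathsf{b}$. Let each $\mathsf{c}$ at $(i,f)$ send one unit to $(i-1,f)$, or to $\mathsf{a}$ if $i=1$, and keep the rest. Let $\mathsf{b}$ send one unit to each point of $\{n\} \times F$. Afterwards there are $p$ units at each $\mathsf{c}$ and at $\mathsf{a}$. The rule is local, so it works on all of $X$, and $p[x] = p[y]$.

Suppose $[x] \le [y]$. In $\omega_n$ the total masses of $x$ and $y$ agree, so the corresponding rule carries one exactly onto the other. Its net transport from $\{i>j\}$ to $\{i \le j\}$ is therefore $1$ for $0 \le j \le n$. If $j$ is far from $0$ and $n$, the transport across this cut depends only on a part of $\omega_n$ which is invariant under $F$. Since $F$ acts freely on pairs of positions, the net transport is divisible by $p$. This is a contradiction.
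\end{proof}

\begin{Thm}\label{T:groups}
The following conditions on a group $\Gamma$ are equivalent:
\begin{enumerate}
\item $\Typ(X,\Gamma)$ is unperforated for every action of $\Gamma$ on a space $X$,
\item $\Typ(X,\Gamma)$ is unperforated for every subshift $X$,
\item every finitely generated subgroup of $\Gamma$ is finite or cyclic.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (1) implies (2).

Suppose (3) fails, and take an infinite finitely generated subgroup which is not cyclic. We use the classification by the number of ends \cite{St}. If the subgroup has infinitely many ends, it contains a free group of rank two. If it has two ends, it maps onto $\Z$ or the infinite dihedral group with finite kernel. It is then either infinite dihedral, or the kernel $F$ is nontrivial and it contains $\Z \times F$. So $\Gamma$ contains a group as in Proposition \ref{P:torsion}, or a finitely generated group which is one-ended, free of rank two, or infinite dihedral. The last three satisfy the hypothesis of Proposition \ref{P:paths}. In all cases (2) fails.

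Assume (3). An instance of ($\ast$) involves finitely many group elements, so to prove (1) we may assume that $\Gamma$ is infinite cyclic or finite. The first case is Theorem \ref{T:main}.

For finite $\Gamma$, put $\nu(f) = \sum_\gamma \gamma f$. If $n[x] \le n[y]$ then $\nu(x) \le \nu(y)$, so it suffices to show that the latter implies $[x] \le [y]$. For each $\gamma \in \Gamma$ in turn, put $f_\gamma = \min(x,\gamma^{-1}y)$ and replace $(x,y)$ by $(x-f_\gamma,\, y-\gamma f_\gamma)$. This preserves the inequality $\nu(x) \le \nu(y)$. At the end $\nu(x)$ and $\nu(y)$ have disjoint supports, so $x$ has become $0$. Thus the $f_\gamma$ satisfy ($\ast$) for the original pair.
\end{proof}

\begin{Thm}\label{T:wreath}
Let $\Gamma$ be a torsion-free group and $K$ a field of characteristic different from $2$. Then $\V(K[\Z/2 \wr \Gamma])$ is unperforated if and only if $\Gamma$ is locally cyclic.
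\end{Thm}

\begin{proof}
If $\Gamma$ is locally cyclic, then $\Z/2 \wr \Gamma$ is the directed union of the groups $\Z/2 \wr C$ with $C$ trivial or infinite cyclic. The functor $\V$ commutes with direct limits, and unperforation passes to direct limits. So the result follows from Corollary \ref{C:lamp} and the equality $\V(K[\Z/2]) = \N^2$.

Otherwise the preceding proof gives a finitely generated subgroup $H$ which is one-ended or free of rank two. Since $H$ has no involutions, it has a finite generating set with $S \cap S^{-1} = \emptyset$. Apply Proposition \ref{P:paths} with $X=\{0,1\}^{\Gamma}$.
\end{proof}

\section{Other properties of the type semigroups}\label{S:other}

\subsection{Separativity}

We return to a local homeomorphism $\sigma \colon D \to X$. Example \ref{E:canopy} shows that $\Typ(\sigma)$ need not be strongly separative when $\sigma$ is not injective. The weaker property always holds.

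\begin{Thm}\label{T:sep}
The monoid $\Typ(\sigma)$ is separative.
\end{Thm}

The proof rests on two lemmas. They say that a nonnegative flow does not change the class of $y$, provided its own class is bounded by a multiple of $[y]$.

\begin{Lem}\label{L:unit}
Let $y \in C^+(X)$ and let $A \subset D$ be compact and open. Suppose that $1_A \le y + L1_A$ and that $[1_A] \le m[y]$ for some $m \ge 1$. Then $[y+L1_A-1_A]=[y]$.
\end{Lem}

\begin{proof}
Let $S = A \cap \supp y$. The first hypothesis gives $A \setminus S \subset \sigma A$. By partitioning $A$ into compact open sets on which $\sigma$ is injective, we find a compact open set $A' \subset A$ which $\sigma$ maps bijectively onto $A \setminus S$. Define compact open sets
\[
A_0 = A, \qquad A_{k+1} = A' \cap \sigma^{-1}A_k, \qquad T_k = A_k \setminus A_{k+1}.
\]
The sets $A_k$ decrease, and $\sigma^k$ is injective on $A_k$. The map $\sigma$ takes $A_{k+1}$ bijectively onto $A_k \setminus S$, and $T_{k+1}$ bijectively onto $T_k \setminus S$.

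Put $y_k = y - 1_{S \cap A_k} + 1_{T_k}$. The move with moved part $1_{T_{k+1}}$ takes $y_{k+1}$ to $y_k$, and the move with moved part $1_{T_0}$ takes $y_0$ to $y+L1_A-1_A$. So it suffices to prove that $[y_N]=[y]$ for one value of $N$.

By Lemma \ref{L:conf}, there are $c \in C^+(X)$ and $N \ge 1$ such that $1_A+c$ and $my$ reach a common descendant in $N$ moves. Let $D_0 \subset D$ be the union of the supports of the moved parts. Following supports through the moves, we find for each $z \in A$ a point $p \in \supp y$ and exponents $0 \le i,j \le N$ with
\begin{equation}
\sigma^i p = \sigma^j z, \qquad p,\sigma p,\dots,\sigma^{i-1}p \in D_0. \label{eq:meet}
\end{equation}
Let $u = y - 1_{S \cap A_N}$. Perform $N$ moves starting from $u$, each time moving the whole restriction of the current function to $D_0 \setminus A_N$. Call the result $u'$, and put
\[
W = A_N \cap (S \cup \supp u').
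\]

We claim that for $z \in A_{3N}$ one of the points $z,\sigma z,\dots,\sigma^{2N}z$ lies in $W$. Apply \eqref{eq:meet} to $\sigma^Nz$ to get $\sigma^ip = \sigma^{N+j}z \in A_N$. Let $p'=\sigma^{i-t}p$ be the first of the points $p,\dots,\sigma^ip$ to lie in $A_N$. If $p \in S \cap A_N$, then $p'=p \in W$. Otherwise $u(p)>0$, so $u'(p')>0$, and again $p' \in W$. The points $p'$ and $\sigma^{N+j-t}z$ both lie in $A_N \subset A_t$ and have the same image under $\sigma^t$. They are therefore equal, which proves the claim.

Now define $W_0=W$ and $W_{t+1} = \sigma(W_t \cap A_{N+1}) \setminus W$. Every point of $A_N \setminus W$ has a unique preimage in $A_{N+1}$, because $S \cap A_N \subset W$. The set $W_t$ consists of those points of $A_N$ whose successive preimages first reach $W$ after $t$ steps. By the claim, the compact open sets $W_0,\dots,W_{2N}$ partition $A_N$, and $W_{2N+1}$ is empty. Moving $1_{W_t \cap A_{N+1}}$ gives
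\[
[1_{W_t}] = [1_{W_t \cap T_N}] + [1_{W \cap \sigma(W_t \cap A_{N+1})}] + [1_{W_{t+1}}].
\]
Substituting each of these equations into the previous one, we obtain $[1_W] = [1_{T_N}] + [1_{W \setminus S}]$. Since $1_{W \setminus S} \le u'$ and $[u']=[u]$, it follows that
\[
[y] = [u'] + [1_{S \cap A_N}] = [u' - 1_{W \setminus S}] + [1_W] = [u'] + [1_{T_N}] = [y_N]. \qedhere
\]
\end{proof}

\begin{Lem}\label{L:flow}
Let $y \in C^+(X)$ and $\varphi \in C^+(D)$. If $y+L\varphi-\varphi \ge 0$ and $[\varphi] \le m[y]$ for some $m \ge 1$, then $[y+L\varphi-\varphi]=[y]$.
\end{Lem}

\begin{proof}
We use induction on the maximum of $\varphi$. Each point of $A=\supp\varphi$ lies in $\supp y$ or in $\sigma A$, so Lemma \ref{L:unit} applies to $A$. Replace $y$ by $y+L1_A-1_A$ and $\varphi$ by $\varphi-1_A$. This changes neither $[y]$ nor $y+L\varphi-\varphi$, and it lowers the maximum.
\end{proof}

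\begin{proof}[Proof of Theorem \ref{T:sep}]
Suppose $2[x] = [x]+[y] = 2[y]$. The functions $2y$ and $x+y$ reach a common descendant in $N$ moves. Let $a$ and $b$ be the respective sums of the moved parts. Each moved part has class at most $2[y]$, so $[a]$ and $[b]$ are at most $2N[y] = 2N[x]$.

We have $x = y + L(a-b) - (a-b)$. Write $a-b = \varphi-\psi$, where $\varphi$ and $\psi$ are nonnegative with disjoint supports. Then $\varphi \le a$ and $\psi \le b$, and
\[
y + L\varphi - \varphi = x + L\psi - \psi.
\]
At each point $\varphi$ or $\psi$ vanishes, so this function is nonnegative. By Lemma \ref{L:flow}, its class equals both $[y]$ and $[x]$.
\end{proof}

\subsection{The structure of the monoids $M_n$}

Here we treat the monoids $M_n$ from their presentations, without Theorem \ref{T:AE}. It costs nothing to allow any finite directed graph $G$, with vertex set $G^0$, edge set $G^1$, and source and target maps $s$ and $t$. Let $M(G)$ be the quotient of the free commutative monoid $\N^{G^1}$ by the relations
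\[
\sum_{t(e)=v} e = \sum_{s(e)=v} e, \qquad v \in G^0.
\]
Then $M_n=M(G)$ for the de Bruijn graph, in which a word of length $n$ is an edge from its prefix to its suffix of length $n-1$.

For $\varphi \colon G^0 \to \Z$, put $(\delta\varphi)(e) = \varphi(s(e)) - \varphi(t(e))$. Say that a vertex is \emph{frozen} for $y \in \N^{G^1}$ if it lies on a directed cycle on all of whose edges $y$ vanishes. The description of equality below is a reversible form of the reachability theorem for marked graphs \cite{CHEP,Mu}, and it is proved in the same way.

\begin{Thm}\label{T:marked}
In $M(G)$ we have $[x]=[y]$, respectively $[x] \le [y]$, if and only if $x = y+\delta\varphi$, respectively $x \le y+\delta\varphi$, for some $\varphi$ which vanishes at all vertices frozen for $y$. Consequently $M(G)$ is unperforated and strongly separative.
\end{Thm}

\begin{proof}
Applying the relation at $v$ adds $\delta 1_v$ or subtracts it. The first is allowed when all edges entering $v$ have positive coefficient, and the second when all edges leaving $v$ do. Adding any $\delta\varphi$ preserves the sum of the coefficients along each directed cycle. So the set of frozen vertices never changes, and no relation can be applied at a frozen vertex. This shows that the condition for equality is necessary.

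For sufficiency we use induction on $\sum_v |\varphi(v)|$. The functions $x$ and $y$ have the same frozen vertices. If $\varphi \ne 0$, we may therefore exchange them if necessary and assume that $\varphi$ has a positive maximum. Let $P$ be the set on which it is attained.

Since $P$ contains no frozen vertex, there is $v \in P$ such that $y$ is positive on every edge from $P$ to $v$. On an edge $e$ which enters $v$ from outside $P$ we have
\[
y(e) = x(e) + \varphi(v) - \varphi(s(e)) \ge 1.
\]
So the relation at $v$ applies to $y$. Replace $y$ by $y+\delta 1_v$ and $\varphi$ by $\varphi-1_v$, and use the inductive hypothesis. The description of the order follows from that of equality.

Finally, $y$ and its positive multiples have the same frozen vertices. If $nx \le ny + \delta\varphi$, then $x \le y + \delta\lceil \varphi/n \rceil$, which gives unperforation. If $x+y = 2y+\delta\varphi$, then $x = y+\delta\varphi$, which gives strong separativity.
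\end{proof}

\end{document}
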